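\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\KK{\mathbb{K}}
\def\BB{\mathbb{B}}
\def\EE{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cX{\mathcal{X}}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hfill$\Box$\bigskip}

\begin{document}
\title{The Vanishing Approach to All Orders: Blackwell Optimal Control of Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves the existence of Blackwell optimal strategies for the continuous control of piecewise deterministic Markov processes (PDMP's). Under the conditions used by Costa and Dufour to obtain average optimality, we construct an ordinary feedback control that does at least as well as any given history-dependent strategy, from any initial state, for all small discount rates. The result follows from a theorem on semi-Markov decision models with Borel state space and weakly or setwise continuous transitions, whose main hypothesis is a uniform Laurent expansion for the deterministic stationary policies. Unlike the earlier Borel-space theory, this theorem needs no transition densities. It allows multichain models and applies to PDMP's with a controlled flow. For finitely many states and compact action sets, the corresponding condition on the transitions is also necessary for Blackwell optimal policies to exist for every cost.
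\end{abstract}

{\small\noindent\textbf{Keywords:} piecewise deterministic Markov processes, Markov decision processes, Blackwell optimality, vanishing approach, Laurent series

\noindent\textbf{AMS subject classification:} 60J25, 90C40, 93E20}

\section{Introduction}
Piecewise deterministic Markov processes (PDMP's) were proposed by Davis \cite{davis84,davis93} as a common framework for stochastic models without diffusion. Such a process moves along a flow $\phi$, jumps at rate $\lambda$ or on reaching the boundary of its state space, and is then relocated by a kernel $Q$. In continuous control the decision maker acts on these characteristics at every instant.

\bigskip

The long run average problem was studied by Costa and Dufour \cite{CD,CD10,CD13}. For an uncontrolled flow they show in \cite{CD} that a growth condition and geometric ergodicity of the post-jump chain yield an optimality inequality and an average optimal feedback. Their method lets the discount rate $\alpha$ tend to zero and keeps the first two terms of the discounted cost. The average criterion, however, ignores every bounded time interval, so an average optimal control can be poor for every $\alpha>0$. The natural end point of the vanishing approach is Blackwell's question: is there one stationary control that is at least as good as each competitor for all small $\alpha$?

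\bigskip

For finite models the answer is positive \cite{blackwell}, and such controls are described by nested optimality equations \cite{MV,veinott,denardo,sladky}. This case remains under active study; see for instance \cite{AGGK,BPS}. Countable state spaces were treated by Dekker and Hordijk \cite{DH88,DH91} and Lasserre \cite{lasserre}, and in continuous time by Prieto-Rumeau and Hern\'andez-Lerma \cite{PH}. For Borel state spaces the closest results are those of Yushkevich \cite{Y94,Y97} and of Hordijk and Yushkevich \cite{HY1,HY2}. They assume that the transitions have densities with respect to a reference measure. In \cite{Y97,HY1} this is what makes the Laurent coefficients continuous on a compact space of randomized stationary policies. The assumption excludes most PDMP's, whose transitions are carried by flow lines and often contain deterministic jumps. We know of no existence theorem for PDMP's, or for general weakly continuous models.

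\bigskip

This paper removes the density assumption. Theorem \ref{main} shows that a semicontinuous semi-Markov model has a deterministic stationary policy which is Blackwell optimal among all policies, provided that a growth condition holds and the discounted costs of the deterministic stationary policies have uniformly bounded Laurent expansions. It also identifies all Blackwell optimal policies. There are three applications.
\begin{itemize}
\item Under the hypotheses of \cite{CD}, a PDMP has a Blackwell optimal ordinary feedback control (Theorem \ref{thPDMP}). The main theorem of \cite{CD} is the leading order of this statement.
\item Blackwell optimal strategies also exist when the flow is controlled, in the class of relaxed piecewise open-loop strategies (Theorem \ref{thflow}).
\item A weakly or setwise continuous Markov decision process on a Borel space has a Blackwell optimal policy if its deviation operators are uniformly bounded (Theorem \ref{thMDP}). The chains may be periodic and may have any number of recurrent classes. On a finite state space the condition cannot be weakened (Theorem \ref{thsharp}).
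\end{itemize}
As in \cite{CD}, costs are nonnegative. We do not treat costs unbounded in both directions, which \cite{HY1,HY2} allow.

\bigskip

The use of nested sets of conserving actions is classical \cite{veinott,sladky}. The compactness of the set of laws of a controlled process is due to Sch\"al \cite{schal}, and the insertion of fictitious jumps is a state-dependent form of uniformization \cite{lippman}; see also \cite{CD08}. The new step is a monotonicity argument. Once the lower order terms have been optimized, the normalized remainder of a stationary policy has the form $d/\alpha+\xi+O(\alpha)$ with $d\geq0$. It is therefore monotone in $\alpha$ up to a small error, and so is its infimum over the policies. This gives convergence of the optimal remainder as $\alpha\downarrow0$, and it makes the next optimality condition a closed condition on the law of the process. We can then take limits of laws instead of limits of stationary policies, and densities play no role.

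\bigskip

Section \ref{sec2} describes the control problem and its discrete-time representation. Section \ref{sec3} states the assumptions, constructs the nested equations, and checks the assumptions for PDMP's. The main results are in section \ref{sec4}.

\section{Notation, basic assumptions, and problem formulation}\label{sec2}
\subsection{Presentation of the control problem}
For a Borel function $w\geq1$, $\BB_w$ is the space of Borel functions $v$ with $\|v\|_w=\sup|v|/w<\infty$. The same symbol denotes the operator norm. Sets of probability measures carry the weak topology, and $\UU$ is a compact metric space with metric $d$. We use the following selection theorem \cite{BP}. If a Borel subset of a product of two Borel spaces has nonempty compact sections, and a Borel function on it with values in $[0,\infty]$ is lower semicontinuous (l.s.c.) on each section, then the sectionwise minimum is Borel and is attained by a Borel selector.

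Let $E\subset\RR^d$ be open, let $\phi$ be a continuous flow, and let $t_*(x)$ be the time at which the flow from $x\in E$ reaches $\partial E$. Fix a Borel set $\partial_*E\subset\partial E$ containing all the points $\phi(x,t_*(x))$ with $t_*(x)<\infty$. The action sets $\UU(x)\subset\UU$, $x\in E\cup\partial_*E$, are nonempty and compact and have a Borel graph. The rate $\lambda(x,a)$, the running cost $f(x,a)$ and the boundary cost $r(z,a)$ are finite, nonnegative and Borel, and $Q(x,a;\cdot)$ is a stochastic kernel on $E$.

A strategy $U\in\mathcal U$ chooses an action $a(t)\in\UU(X(t-))$ as a Borel function of $t$, the initial state, and the earlier jump times $T_i$ and post-jump locations. The process $X$ follows the flow. It jumps at rate $\lambda(X(t-),a(t))$ and whenever it reaches the boundary, and its new position has law $Q(X(t-),a(t);\cdot)$. The class $\mathcal U$ contains the class used in \cite{CD}. A Borel selector $u(x)\in\UU(x)$ defines the \emph{ordinary feedback} $U_u$ by $a(t)=u(X(t-))$. Put
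\[
\mathbf J(U,t)=\int_0^t f(X(s),a(s))\,ds+\sum_{T_i\leq t}I_{\{X(T_i-)\in\partial E\}}\,r(X(T_i-),a(T_i)),
\]
\[
\cD^\alpha(U,x)=\EE^U_x\int_0^\infty e^{-\alpha t}\,d\mathbf J(U,t),\qquad
\mathcal A(U,x)=\limsup_{t\to\infty}\frac1t\,\EE^U_x\mathbf J(U,t).
\]
Costs are counted up to $\lim_iT_i$. We shall see that this time is infinite for every strategy.

\begin{definition}\label{defB}
A strategy $U_*$ is Blackwell optimal if for every $x\in E$ and $U\in\mathcal U$ there is $\alpha(x,U)>0$ such that $\cD^\alpha(U_*,x)\leq\cD^\alpha(U,x)$ for $0<\alpha<\alpha(x,U)$.
\end{definition}

\begin{remark}
This is the usual definition for infinite models \cite{DH88,HY2}. A threshold common to all competitors cannot be expected. Suppose that an initial action $a\in[0,1]$ costs $1+a^2-a$ and causes, with probability $a$, one further unit of cost one time unit later. The $\alpha$-optimal action is $(1-e^{-\alpha})/2$, whereas the Blackwell optimal action is $0$.
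\end{remark}

The basic conditions on the PDMP are the following.

\begin{assumption}\label{Abasic}
\begin{enumerate}
\item[a)] On each action set, $\lambda(x,\cdot)$ and $Qh(x,\cdot)$ are continuous for every bounded Borel $h$, and $f(x,\cdot)$ and $r(z,\cdot)$ are l.s.c.
\item[b)] The function $\Lambda(x)=1+\max_{a\in\UU(x)}\lambda(x,a)$ satisfies $\int_0^t\Lambda(\phi(x,s))ds<\infty$ for every finite $t\leq t_*(x)$.
\item[c)] Under every ordinary feedback, $T_i\to\infty$ almost surely.
\end{enumerate}
\end{assumption}

\subsection{Discrete-time decision models}
A \emph{decision model} consists of a Borel space $S$, a Borel set $\KK\subset S\times\UU$ with nonempty compact sections $\KK(y)$, a stochastic kernel $p(y,a;ds,dy')$ on $\RR_+\times S$, and a finite kernel $\kappa(y,a;ds)$ on $\RR_+$. The kernel $p$ gives the holding time and the next state, and $\kappa$ describes how the expected cost of a step is spread over time. For real $\alpha$ set
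\[
k_\alpha(y,a)=\int e^{-\alpha s}\kappa(y,a;ds),\qquad P_\alpha v(y,a)=\int e^{-\alpha s}v(y')\,p(y,a;ds,dy').
\]

Let $(Y_i,A_i,\tau_i)_{i\geq0}$ be the coordinates on $(S\times\UU\times\RR_+)^{\mathbb N}$, and $\sigma_i=\tau_0+\dots+\tau_{i-1}$. Denote by $\cP(y)$ the set of laws $\pi$ under which $Y_0=y$, $(Y_i,A_i)\in\KK$ for all $i$, and the conditional law of $(\tau_i,Y_{i+1})$ given $(Y_0,A_0,\tau_0,\dots,Y_i,A_i)$ is $p(Y_i,A_i;\cdot)$. These are the laws generated by all randomized history-dependent policies. The normalized discounted cost is
\[
F_\alpha(\pi)=\alpha\,\EE^\pi\sum_{i\geq0}e^{-\alpha\sigma_i}k_\alpha(Y_i,A_i),\qquad\alpha>0.
\]

For a Borel set $\Gamma\subset\KK$, let $\cP_\Gamma(y)$ consist of those $\pi\in\cP(y)$ under which all the pairs $(Y_i,A_i)$ lie in $\Gamma$, and let $V^\Gamma_\alpha(y)=\inf_{\cP_\Gamma(y)}F_\alpha$. We call $\Gamma$ a \emph{closed submodel} if $\cP_\Gamma(y)$ is nonempty and closed in $\cP(y)$ for every $y$. The set $\Gamma$ itself need not be closed.

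A \emph{selector of $\Gamma$} is a Borel map $u$ with $(y,u(y))\in\Gamma$ for all $y$. A \emph{selector} means a selector of $\KK$. The cost of the policy $A_i=u(Y_i)$ is written $F^u_\alpha(y)$. A selector is \emph{Blackwell optimal} if, for every $y$ and $\pi\in\cP(y)$, $F^u_\alpha(y)\leq F_\alpha(\pi)$ for all sufficiently small $\alpha$.

Iteration gives the following comparison principle for Borel $W\geq0$ and $\pi\in\cP_\Gamma(y)$:
\begin{equation}\label{super}
\alpha k_\alpha+P_\alpha W\leq W\ \text{ on }\Gamma\quad\Longrightarrow\quad F_\alpha(\pi)\leq W(y).
\end{equation}

\subsection{Discrete-time representation of the PDMP}\label{repr}
We now represent the PDMP by a decision model whose selectors are exactly the ordinary feedbacks. Let $S$ be the disjoint union of $E$, $\partial_*E$, and a copy $E'=\{x':x\in E\}$ that carries the initial state and has one dummy action. Write $\omega(x,s)=\exp(-\int_0^s\Lambda(\phi(x,t))dt)$. For $x\in E$ define a probability $R(x;\cdot)$ on $\RR_+\times S$ by
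\begin{align*}
\int\chi\,dR(x;\cdot)={}&\int_0^{t_*(x)}\omega(x,s)\Lambda(\phi(x,s))\chi(s,\phi(x,s))\,ds\\
&+I_{\{t_*(x)<\infty\}}\,\omega(x,t_*(x))\,\chi\bigl(t_*(x),\phi(x,t_*(x))\bigr),
\end{align*}
and put $R_\alpha v(x)=\int e^{-\alpha s}v(y)R(x;ds,dy)$. Define a kernel $q$ and a cost $k$ by
\[
q(y,a;\cdot)=\frac{\lambda(y,a)}{\Lambda(y)}Q(y,a;\cdot)+\Bigl(1-\frac{\lambda(y,a)}{\Lambda(y)}\Bigr)\delta_y,\qquad k(y,a)=\frac{f(y,a)}{\Lambda(y)}\qquad(y\in E),
\]
by $q=Q$ and $k=r$ on $\partial_*E$, and by $q(x';\cdot)=\delta_x$ and $k=0$ on $E'$. Finally let
\[
p(y,a;\cdot)=\int_Eq(y,a;dx)R(x;\cdot),\qquad\kappa=k\,\delta_0.
\]

\begin{lemma}\label{lemrepr}
Under Assumption \ref{Abasic}, each $U\in\mathcal U$ and $x\in E$ induce a law $\pi\in\cP(x')$ with $F_\alpha(\pi)=\alpha\cD^\alpha(U,x)$ for all $\alpha>0$. The feedback $U_u$ induces the law of the selector $u$. Moreover $\sigma_j\leq T_j$ and $\lim_j\sigma_j=\lim_jT_j$.
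\end{lemma}
\begin{pf}
Construct the process by thinning. Along the flow, \emph{epochs} occur at rate $\Lambda$ and at the hitting time of the boundary. At an epoch in $E$ the process jumps with probability $\lambda/\Lambda$, and otherwise continues along the flow. At the boundary it always jumps. Jumps in $E$ then occur at rate $\lambda$, as required.

Let $Y_0=x'$. For $i\geq1$ let $\sigma_i$ be the $i$-th epoch, $Y_i=X(\sigma_i-)$ and $A_i=a(\sigma_i)$. Since $\phi$ and $\Lambda$ do not depend on the action, $(\tau_i,Y_{i+1})$ has conditional law $p(Y_i,A_i;\cdot)$. By Assumption \ref{Abasic} b), epochs can accumulate only where jumps do. The compensation formula gives
\[
\EE\sum_{i:\,Y_i\in E}e^{-\alpha\sigma_i}\frac{f(Y_i,A_i)}{\Lambda(Y_i)}=\EE\int_0^{\lim T_j}e^{-\alpha t}f(X(t),a(t))\,dt,
\]
and the boundary costs agree term by term.
\end{pf}

\section{Assumptions and auxiliary results}\label{sec3}
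Sub-section \ref{ss31} lists the hypotheses. Sub-sections \ref{ss32} and \ref{ss33} concern a general decision model and lead to Proposition \ref{hier}, which is the core of the paper. Sub-section \ref{ss34} shows that the PDMP satisfies the hypotheses of the general theory.

\subsection{Assumptions and definitions}\label{ss31}
For the PDMP we use Assumptions 3.1, 3.6 and 3.7 a), b) of \cite{CD}, in the following form.

\begin{assumption}\label{Agrowth}
There are constants $b,M_0\geq0$ and $c>0$, and finite Borel functions $g\geq1$, $\cX g$ and $\overline r\geq0$, such that $g(\phi(x,t))-g(x)=\int_0^t\cX g(\phi(x,s))ds$ for finite $t\leq t_*(x)$ and, for all feasible actions,
\begin{align*}
\cX g+cg+\lambda(Qg-g)\leq b,&\qquad f\leq M_0g\quad\text{on }E,\\
\overline r+Qg\leq g,&\qquad r\leq M_0\overline r\quad\text{on }\partial_*E.
\end{align*}
There are also a constant $K_\lambda$ and a Borel function $\underline\lambda\geq0$ with $\underline\lambda(x)\leq\lambda(x,a)$ and
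\[
\int_0^{t_*(x)}\exp\Bigl(ct-\int_0^t\underline\lambda(\phi(x,s))ds\Bigr)dt\leq K_\lambda,\qquad x\in E.
\]
\end{assumption}

\begin{assumption}\label{Aerg}
Let $G^u$ be the kernel of the post-jump chain under $U_u$. There are constants $C_0$ and $\vartheta<1$, and probabilities $\nu_u$ with $\nu_u(g)<\infty$, such that
\[
|(G^u)^ih-\nu_u(h)|\leq C_0\vartheta^i\|h\|_g\,g
\]
for all $u$, all $h\in\BB_g$ and all $i\geq1$.
\end{assumption}

For a general decision model we need three assumptions. The first is a compactness condition.

\begin{assumption}\label{AK}
For every $y$, the set $\cP(y)$ is compact, and $F_\alpha$ is l.s.c.\ on it for every $\alpha>0$.
\end{assumption}

Proposition \ref{propSW} shows that it holds under either of the two standard conditions:
\begin{enumerate}
\item[(S)] on each $\KK(y)$, $p(y,\cdot\,;B)$ is continuous for every Borel set $B$, and $k_\alpha(y,\cdot)$ is l.s.c.\ for every $\alpha>0$;
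\item[(W)] $\KK$ is closed, $p$ is weakly continuous on $\KK$, and $k_\alpha$ is l.s.c.\ on $\KK$ for every $\alpha>0$.
\end{enumerate}

The second is a growth condition.

\begin{assumption}\label{AL}
There are a finite Borel function $w\geq1$ and constants $\gamma,M>0$ such that $k_{-\gamma}+P_{-\gamma}w\leq Mw$ on $\KK$. Put $m=k_{-\gamma}+P_{-\gamma}w-P_0w$. For every selector $u$ and $\alpha\in(0,1]$ there is a Borel function $w^u_\alpha$ with $w\leq w^u_\alpha\leq Mw/\alpha$ and
\[
m+P_\alpha w^u_\alpha\leq w^u_\alpha\quad\text{on the graph of }u.
\]
\end{assumption}

\begin{remark}\label{remdrift}
Assumption \ref{AL} follows from the single inequality
\begin{equation}\label{drift}
k_{-\gamma}+P_{-\gamma}w\leq w+b_1(1-P_11)\quad\text{on }\KK.
\end{equation}
Indeed, $P_\alpha w\leq P_0w$ and $1-P_\alpha1\geq\alpha(1-P_11)$ for $\alpha\in(0,1]$, so $w^u_\alpha=w+b_1/\alpha$ works on all of $\KK$. By (\ref{super}) we then also have $F_\alpha(\pi)\leq\alpha w(y)+b_1$ for all $\pi\in\cP(y)$.
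\end{remark}

The third is the main hypothesis. It concerns deterministic stationary policies only.

\begin{assumption}\label{AP}
There are $\delta,M_1>0$ such that, for every selector $u$ and every $y$, the function $\alpha\mapsto F^u_\alpha(y)$ on $(0,\delta)$ extends holomorphically to the disc $|\alpha|<\delta$, with modulus at most $M_1w(y)$.
\end{assumption}

Put $\alpha_0=\min(1,\delta/2)$. The letter $C$ denotes constants that may depend on the order $n$ of an expansion, but not on the discount rate in $(0,\alpha_0]$, the state, the action or the policy. The symbol $O(\cdot)$ has the same uniformity. By Cauchy's estimates,
\begin{equation}\label{taylor}
F^u_\alpha=\sum_{j=0}^n\alpha^j\xi^u_j+O(\alpha^{n+1})w,\qquad|\xi^u_n|\leq Cw.
\end{equation}

Given $v_0,\dots,v_n\in\BB_w$, write $v^{[n]}_\alpha=\sum_{j=0}^n\alpha^jv_j$, with $v^{[-1]}_\alpha=0$. Define on $\KK$
\[
\psi_j=\int\frac{(-s)^{j-1}}{(j-1)!}\,\kappa(\cdot\,;ds)+\sum_{i=0}^j\int\frac{(-s)^{j-i}}{(j-i)!}\,v_i(y')\,p(\cdot\,;ds,dy')-v_j,
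\]
where the first term is omitted for $j=0$. Assumption \ref{AL} gives $|\psi_j|\leq Cw$. The remainder of $e^{-\alpha s}$ after its Taylor polynomial of degree $l\geq0$ is at most $(\alpha/\gamma)^{l+1}(e^{\gamma s}-1)$ in modulus. Hence
\begin{equation}\label{resid}
\alpha k_\alpha+P_\alpha v^{[n]}_\alpha-v^{[n]}_\alpha=\sum_{j=0}^n\alpha^j\psi_j+O(\alpha^{n+1})\,m.
\end{equation}

\subsection{Properties of the $\alpha$-discount value functions}\label{ss32}
We first recall why the compactness assumption holds.

\begin{proposition}\label{propSW}
Each of the conditions (S) and (W) implies Assumption \ref{AK}.
\end{proposition}
\begin{pf}
Regard $(\tau_{i-1},Y_i)$ as the state, and suppose first that $\KK=S\times\UU$. Under (W), $\cP(y)$ is weakly compact by \cite[Theorem 5.6]{schal}. Under (S), by \cite[Theorem 6.6]{schal}, it is compact for the topology generated by the bounded Borel functions of finitely many coordinates that are continuous in the actions. This topology is finer than the weak one, so the two agree on $\cP(y)$. Both theorems are restated in \cite{PZ}.

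For general $\KK$ under (S), choose selectors $u_i$ with $\{u_i(y)\}_i$ dense in $\KK(y)$. For $a\notin\KK(y)$, let $p(y,a;\cdot)$ be the average of the measures $p(y,u_i(y);\cdot)$ with weights proportional to
\[
2^{-i}\bigl(2d(a,\KK(y))-d(a,u_i(y))\bigr)^+.
\]
The extended kernel is setwise continuous in $a\in\UU$, and the constraints $\EE^\pi d(A_i,\KK(Y_i))=0$ are closed. Under (W), use the same formula with a countable dense subset of $\KK$ and a metric on $S\times\UU$.

Finally, $k_\alpha$ is an increasing limit on $\KK$ of bounded continuous functions under (W). Under (S) it is the increasing limit of the bounded Borel functions $\min_{a'\in\KK(y)}\{k_\alpha(y,a')\wedge j+j\,d(a,a')\}$, which are continuous in $a$. In both cases $F_\alpha$ is a supremum of continuous functions.
\end{pf}

The submodels that we construct need not satisfy (W), even when $\KK$ does. The next lemma shows that dynamic programming works in every closed submodel. For $\pi\in\cP_\Gamma(y)$ and $l\geq1$ put
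\[
F^{\Gamma,l}_\alpha(\pi)=\EE^\pi\Bigl[\sum_{i<l}e^{-\alpha\sigma_i}\alpha k_\alpha(Y_i,A_i)+e^{-\alpha\sigma_l}V^\Gamma_\alpha(Y_l)\Bigr].
\]

\begin{lemma}\label{lemDP}
Let Assumption \ref{AK} hold, let $\Gamma$ be a closed submodel, and let $\alpha>0$. Then:
\begin{enumerate}
\item[i)] $V^\Gamma_\alpha$ is Borel, $F^{\Gamma,l}_\alpha$ is l.s.c.\ on $\cP_\Gamma(y)$, and $V^\Gamma_\alpha(y)\leq F^{\Gamma,l}_\alpha(\pi)\leq F_\alpha(\pi)$;
\item[ii)] the sections $\Gamma(y)$ are compact, every $a\in\Gamma(y)$ is the first action of some $\pi\in\cP_\Gamma(y)$, and some selector $u$ of $\Gamma$ satisfies $F^u_\alpha=V^\Gamma_\alpha$.
\end{enumerate}
\end{lemma}
\begin{pf}
The relation $\pi\in\cP_\Gamma(y)$ is expressed by countably many integral identities. It is therefore Borel in $(y,\pi)$, and the conditional law of the sequence shifted by $l$ steps, given the history up to $Y_l$, belongs a.s.\ to $\cP_\Gamma(Y_l)$. The selection theorem shows that $V^\Gamma_\alpha$ is Borel and gives a Borel family of minimizers $\pi^*_y$.

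Let $\pi^{(l)}\in\cP_\Gamma(y)$ follow $\pi$ up to $Y_l$ and then follow $\pi^*_{Y_l}$. Then $F^{\Gamma,l}_\alpha(\pi)=F_\alpha(\pi^{(l)})$, and both inequalities in i) follow. Let $\pi_j\to\pi$. Pass to a subsequence along which $F^{\Gamma,l}_\alpha(\pi_j)$ tends to its lower limit and $\pi_j^{(l)}$ converges to some $\pi'\in\cP_\Gamma(y)$. Since $\pi'$ agrees with $\pi$ up to $Y_l$,
\[
F^{\Gamma,l}_\alpha(\pi)=F^{\Gamma,l}_\alpha(\pi')\leq F_\alpha(\pi')\leq\liminf_jF^{\Gamma,l}_\alpha(\pi_j).
\]

For $a\in\Gamma(y)$, let $\pi^a$ start with $a$ and then follow $\pi^*_{Y_1}$. If $a_j\in\Gamma(y)$ and $a_j\to a$, every limit point of $(\pi^{a_j})$ lies in $\cP_\Gamma(y)$ and has $A_0=a$. So $\Gamma(y)$ is compact, and by i) the function $(\alpha k_\alpha+P_\alpha V^\Gamma_\alpha)(y,a)=F^{\Gamma,1}_\alpha(\pi^a)$ is l.s.c.\ on it. Let $u$ be a minimizing selector. The inequality $F^{\Gamma,1}_\alpha\leq F_\alpha$ gives $\alpha k_\alpha+P_\alpha V^\Gamma_\alpha\leq V^\Gamma_\alpha$ on the graph of $u$. By (\ref{super}), $F^u_\alpha\leq V^\Gamma_\alpha$.
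\end{pf}

\subsection{Convergence and semi-continuity results}\label{ss33}
Assumptions \ref{AK}, \ref{AL} and \ref{AP} are in force in this sub-section. We say that a closed submodel $\Gamma$ and functions $v_0,\dots,v_{n-1}\in\BB_w$ satisfy $(\mathrm H_n)$ if
\begin{enumerate}
\item[a)] every selector $u$ of $\Gamma$ has $\xi^u_j=v_j$ for $j<n-1$, and $\xi^u_{n-1}\geq v_{n-1}$;
\item[b)] $V^\Gamma_\alpha\leq v^{[n-1]}_\alpha+C\alpha^nw$ for $0<\alpha\leq\alpha_0$.
\end{enumerate}
Condition a) is void for $n=0$. The next lemma produces the following term of the expansion.

\begin{lemma}\label{lemmono}
Under $(\mathrm H_n)$, the functions $z_\alpha=\alpha^{-n}(V^\Gamma_\alpha-v^{[n-1]}_\alpha)$ converge pointwise, as $\alpha\downarrow0$, to a function $v_n\in\BB_w$, and
\begin{equation}\label{zbound}
|z_\alpha|\leq Cw,\qquad z_\alpha\leq v_n+C\alpha w.
\end{equation}
For every $y$ there is a law $\pi\in\cP_\Gamma(y)$ such that
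\begin{equation}\label{goodpi}
F_\beta(\pi)\leq v^{[n]}_\beta(y)+C\beta^{n+1}w(y)\qquad\text{for all }\beta\in(0,\alpha_0].
\end{equation}
\end{lemma}
\begin{pf}
For a selector $u$ of $\Gamma$ put $d^u=\xi^u_{n-1}-v_{n-1}\geq0$, with $d^u=0$ if $n=0$. By (\ref{taylor}) and a),
\[
z^u_\alpha:=\alpha^{-n}\bigl(F^u_\alpha-v^{[n-1]}_\alpha\bigr)=\frac{d^u}{\alpha}+\xi^u_n+O(\alpha)w.
\]
Thus $z^u_\alpha\geq-Cw$, and $z^u_\beta\leq z^u_\alpha+C\beta w$ whenever $\alpha\leq\beta\leq\alpha_0$. Let $u_\alpha$ be the $\alpha$-optimal selector of Lemma \ref{lemDP}. Then $z_\alpha=z^{u_\alpha}_\alpha\geq-Cw$, while $z_\alpha\leq Cw$ by b). Moreover
\begin{equation}\label{mono}
z_\beta\leq z^{u_\alpha}_\beta\leq z_\alpha+C\beta w,\qquad\alpha\leq\beta\leq\alpha_0.
\end{equation}
Taking the lower limit in $\alpha$ and then the upper limit in $\beta$ shows that $z_\alpha$ converges. Letting $\alpha\downarrow0$ in (\ref{mono}) gives (\ref{zbound}).

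Fix $y$. Choose $\alpha_j\downarrow0$ such that the laws of $u_{\alpha_j}$ from $y$ converge to some $\pi\in\cP_\Gamma(y)$. For each $\beta$, lower semicontinuity and (\ref{mono}) give
\[
\beta^{-n}\bigl(F_\beta(\pi)-v^{[n-1]}_\beta(y)\bigr)\leq\liminf_jz_\beta^{u_{\alpha_j}}(y)\leq v_n(y)+C\beta w(y),
\]
which is (\ref{goodpi}).
\end{pf}

We now show that $(\mathrm H_n)$ passes to the next order when the actions are restricted.

\begin{proposition}\label{hier}
There are functions $v_0,v_1,\ldots\in\BB_w$ and closed submodels $\KK=\Gamma_0\supset\Gamma_1\supset\cdots$ such that, for every $n\geq0$:
\begin{enumerate}
\item[i)] $\Gamma_n$ and $v_0,\dots,v_{n-1}$ satisfy $(\mathrm H_n)$;
\item[ii)] $\psi_n\geq0$ on $\Gamma_n$, and $\Gamma_{n+1}=\{(y,a)\in\Gamma_n:\psi_n(y,a)=0\}$;
\item[iii)] for every $y$ and every $\pi\in\cP_{\Gamma_n}(y)$,
\[
\liminf_{\alpha\downarrow0}\alpha^{-n}\bigl(F_\alpha(\pi)-v^{[n]}_\alpha(y)\bigr)\geq\EE^\pi\sum_{i\geq0}\psi_n(Y_i,A_i).
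\]
\end{enumerate}
\end{proposition}
\begin{pf}
Condition $(\mathrm H_0)$ holds for $\KK$ by Assumption \ref{AP}. Suppose that $\Gamma_n$ satisfies $(\mathrm H_n)$ and that $\psi_j=0$ on $\Gamma_n$ for $j<n$. Take $z_\alpha$ and $v_n$ from Lemma \ref{lemmono}, so that
\begin{equation}\label{Vexp}
V^{\Gamma_n}_\alpha=v^{[n]}_\alpha+\alpha^n(z_\alpha-v_n).
\end{equation}

\emph{Step 1: proof of ii) and iii).} For $\pi\in\cP_{\Gamma_n}(y)$ and $l\geq1$ define
\[
\Theta^l_\alpha(\pi)=\alpha^{-n}\bigl(F^{\Gamma_n,l}_\alpha(\pi)-v^{[n]}_\alpha(y)\bigr),\qquad\Psi^l(\pi)=\EE^\pi\sum_{i<l}\psi_n(Y_i,A_i).
\]
Assumption \ref{AL} gives $\EE^\pi w(Y_i)\leq M^iw(y)$ and $m\leq Mw$. Insert (\ref{Vexp}) into the definition of $F^{\Gamma_n,l}_\alpha$, telescope the term in $v^{[n]}_\alpha$, and use (\ref{resid}). This yields
\begin{equation}\label{theta}
\Theta^l_\alpha(\pi)=\EE^\pi\sum_{i<l}e^{-\alpha\sigma_i}\psi_n(Y_i,A_i)+\EE^\pi\bigl[e^{-\alpha\sigma_l}(z_\alpha-v_n)(Y_l)\bigr]+O(\alpha)w(y),
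\end{equation}
where the constant may now depend on $l$. By dominated convergence, $\Theta^l_\alpha(\pi)\to\Psi^l(\pi)$ as $\alpha\downarrow0$.

Lemma \ref{lemDP} gives $\Theta^1_\alpha(\pi)\geq z_\alpha(y)-v_n(y)$, and the right-hand side tends to $0$. Taking $\pi$ with a prescribed first action, we obtain $\psi_n\geq0$ on $\Gamma_n$. Define $\Gamma_{n+1}$ as in ii). Since $F_\alpha\geq F^{\Gamma_n,l}_\alpha$, the lower limit in iii) is at least $\Psi^l(\pi)$ for every $l$. This proves iii).

\emph{Step 2: $\Gamma_{n+1}$ is a closed submodel.} From (\ref{theta}), $\psi_n\geq0$ and (\ref{zbound}) we get $\Theta^l_\alpha(\pi)\leq\Psi^l(\pi)+C_l\alpha w(y)$, with $C_l$ independent of $\pi$ and $\alpha$. Therefore
\[
\Psi^l(\pi)=\sup_{0<\alpha\leq\alpha_0}\bigl\{\Theta^l_\alpha(\pi)-C_l\alpha w(y)\bigr\}.
\]
By Lemma \ref{lemDP}, $\Psi^l$ is l.s.c.\ on $\cP_{\Gamma_n}(y)$. Hence the set
\[
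\cP_{\Gamma_{n+1}}(y)=\{\pi\in\cP_{\Gamma_n}(y):\Psi^l(\pi)\leq0\text{ for all }l\}
\]
is closed. By iii), it contains the law in (\ref{goodpi}). So it is nonempty, and (\ref{goodpi}) gives part b) of $(\mathrm H_{n+1})$.

\emph{Step 3: part a) of $(\mathrm H_{n+1})$.} Let $u$ be a selector of $\Gamma_{n+1}$, and put
\[
W=v^{[n]}_\alpha+C'\alpha^{n+1}w^u_\alpha.
\]
Since $V^{\Gamma_n}_\alpha\geq0$, (\ref{Vexp}) and (\ref{zbound}) give $v^{[n]}_\alpha\geq-C\alpha^{n+1}w$. Thus $W\geq0$ if $C'$ is large. On the graph of $u$ all of $\psi_0,\dots,\psi_n$ vanish, so (\ref{resid}) and Assumption \ref{AL} give there
\[
\alpha k_\alpha+P_\alpha W-W\leq(C-C')\alpha^{n+1}m\leq0
\]
if $C'$ is large. By (\ref{super}) and (\ref{Vexp}),
\[
\alpha^n(z_\alpha-v_n)\leq F^u_\alpha-v^{[n]}_\alpha\leq C'M\alpha^nw.
\]
Since $z_\alpha\to v_n$, comparison with (\ref{taylor}) shows that $\xi^u_j=v_j$ for $j<n$ and $\xi^u_n\geq v_n$. The induction is complete.
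\end{pf}

\subsection{Laurent expansions for the PDMP}\label{ss34}
The following lemma is the standard perturbation of a simple eigenvalue, with attention to the constants. It concerns an uncontrolled semi-Markov chain with first holding time $T$, next state $Z$ and a cost kernel $\mu$. Write
\[
G_\alpha v(x)=\EE_x[e^{-\alpha T}v(Z)],\qquad\ell_\alpha(x)=\int e^{-\alpha s}\mu(x;ds),\qquad\overline t(x)=\EE_xT.
\]

\begin{lemma}\label{lempert}
Let $g\geq1$, let $\nu$ be a probability, and let $\Pi v=\nu(v)$. Suppose that, for some $\gamma>0$, $\vartheta<1$ and $C_1$,
\[
G_{-\gamma}g+\ell_{-\gamma}\leq C_1g,\qquad\|G_0^i-\Pi\|_g\leq C_1\vartheta^i\quad(i\geq0),\qquad\nu(\overline t)\geq1/C_1.
\]
Then there are $\delta,C>0$, depending only on $\gamma,\vartheta,C_1$, such that $I-G_\alpha$ is invertible on the complex space $\BB_g$ for $0<|\alpha|<\delta$, and $\alpha(I-G_\alpha)^{-1}\ell_\alpha$ extends holomorphically to $|\alpha|<\delta$ with norm at most $C$. Its value at $0$ is a constant function.
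\end{lemma}
\begin{pf}
Since $s^j/j!\leq\gamma^{-j}e^{\gamma s}$, the maps $G_\alpha$, $\ell_\alpha$ and $t_\alpha=(1-G_\alpha1)/\alpha$ are holomorphic and uniformly bounded in norm for $|\alpha|\leq\gamma/2$, with $t_0=\overline t$. The same then holds for
\[
N_\alpha=(I-G_\alpha)(\alpha^{-1}\Pi+I-\Pi)=t_\alpha\,\nu(\cdot)+(I-G_\alpha)(I-\Pi).
\]
The measure $\nu$ is invariant for $G_0$. With $D=\sum_{i\geq0}(G_0^i-\Pi)$, the equation $N_0v=\nu(v)\overline t+(I-G_0)v=h$ has the unique solution
\[
v=\theta+D(h-\theta\overline t),\qquad\theta=\nu(h)/\nu(\overline t).
\]
So $\|N_0^{-1}\|_g\leq C$. Since $\|N_\alpha-N_0\|_g\leq C|\alpha|$, a Neumann series inverts $N_\alpha$ on a disc of fixed radius. On that disc, for $\alpha\neq0$,
\[
\alpha(I-G_\alpha)^{-1}\ell_\alpha=\bigl(\Pi+\alpha(I-\Pi)\bigr)N_\alpha^{-1}\ell_\alpha,
\]
and the right-hand side has the stated properties.
\end{pf}

We can now check the general hypotheses for the PDMP.

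\begin{proposition}\label{propver}
Under Assumptions \ref{Abasic}, \ref{Agrowth} and \ref{Aerg}, the model of sub-section \ref{repr} satisfies (S), (\ref{drift}) and Assumption \ref{AP}. The weight $w$ is a multiple of $g$ on $E'$, and $\Lambda w$ is integrable along the flow on bounded time intervals. Each $\xi^u_0$ is constant, and no strategy explodes.
\end{proposition}
\begin{pf}
Condition (S) is immediate from Assumption \ref{Abasic} a).

\emph{Step 1: the drift inequality.} Let $\gamma=\min(c,1)/2$. Put $\widetilde w=g$ on $E'\cup\partial_*E$, and
\[
\widetilde w=g+(b-\gamma g-\cX g)/\Lambda\quad\text{on }E.
\]
By Assumption \ref{Agrowth}, $\widetilde w-qg\geq cg/(2\Lambda)$ on $E$ and $\widetilde w-qg\geq\overline r$ on $\partial_*E$. Hence $w=M'\widetilde w$, with $M'=\max(1,M_0,2M_0/c)$, satisfies $w\geq k+M'qg\geq1$. The integrability of $\Lambda w$ is clear from the definition.

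The derivative of $e^{\gamma s}\omega(x,s)g(\phi(x,s))$ in $s$ is $e^{\gamma s}\omega(x,s)(b-\Lambda\widetilde w)(\phi(x,s))$. Integration gives
\[
R_{-\gamma}\widetilde w(x)\leq g(x)+b\int_0^{t_*(x)}e^{\gamma s}\omega(x,s)\,ds.
\]
Since $\Lambda\geq1$, we have $\omega(x,s+1)\leq e^{-1}\omega(x,s)$ for $s+1<t_*(x)$. The last integral is therefore at most
\[
C\int_0^{1\wedge t_*(x)}\omega(x,s)\,ds\leq Ce\int_0^{t_*(x)}e^{-s}\omega(x,s)\,ds=Ce\,(1-R_11(x)).
\]
As $P_\alpha=qR_\alpha$, this proves (\ref{drift}). By Remark \ref{remdrift}, $\cD^\alpha(U,\cdot)\in\BB_g$ for all $U$ and all $\alpha>0$.

\emph{Step 2: absence of explosion.} Apply Lemma \ref{lemDP} to the model with the cost $\kappa=(1-P_11)\delta_0$, which also satisfies (S). For this cost $F_1(\pi)=1-\EE^\pi e^{-\sigma_\infty}$, where $\sigma_\infty=\lim_j\sigma_j$. The minimum is attained by a selector, so it equals $1$ by Assumption \ref{Abasic} c) and Lemma \ref{lemrepr}. Thus $\sigma_\infty=\infty$ a.s.\ under every $\pi$. For fixed $x$ and $L$, the compact sets $\{\pi\in\cP(x'):\EE^\pi\sigma_j\leq L\}$ decrease in $j$ and have empty intersection, so one of them is empty. Since $T_j\geq\sigma_j$,
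\begin{equation}\label{Tj}
\inf_u\EE^{U_u}_xT_j\longrightarrow\infty\qquad(j\to\infty).
\end{equation}

\emph{Step 3: the expansion.} Fix a feedback $u$. We apply Lemma \ref{lempert} to its chain of true jumps, where $T=T_1$, $G_0=G^u$, and $\ell_\alpha$ is the expected discounted cost up to and including the first jump.

Multiply the first inequality of Assumption \ref{Agrowth}, taken along the flow, by
\[
\exp\Bigl(cs/2-\int_0^s\lambda(\phi(x,t),u(\phi(x,t)))\,dt\Bigr).
\]
Integrating over $[0,t_*(x))$ and using the boundary inequality and the bounds on $f$ and $r$, we get
\[
G_{-c/2}\,g+\ell_{-c/2}/M'\leq g+bK_\lambda.
\]
Assumption \ref{Aerg} at one fixed point now bounds $\nu_u(g)$ uniformly in $u$. The second hypothesis of Lemma \ref{lempert} follows, including the case $i=0$.

Next, $\overline t\leq K_\lambda$. For a fixed $x$, Assumption \ref{Aerg} gives
\[
\EE^{U_u}_xT_j=\sum_{i<j}G_0^i\,\overline t(x)\leq j\,\nu_u(\overline t)+Cg(x).
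\]
By (\ref{Tj}) there is a $j$ for which the left-hand side exceeds $Cg(x)+1$ for all $u$. So $\nu_u(\overline t)\geq1/j$, and Lemma \ref{lempert} applies with constants independent of $u$.

By the Markov property, $\cD^\alpha(U_u,\cdot)\in\BB_g$ solves $v=\ell_\alpha+G_\alpha v$. Hence $H^u_\alpha=\alpha\cD^\alpha(U_u,\cdot)$ extends holomorphically to a fixed disc, with $|H^u_\alpha|\leq Cg$ and $H^u_0$ constant. Finally $F^u_\alpha=\alpha k+qH^u_\alpha$, evaluated on the graph of $u$, and $k+qg\leq w$. This gives Assumption \ref{AP} and shows that $\xi^u_0$ is constant.
\end{pf}

\section{Main results}\label{sec4}
Proposition \ref{hier} removes, order by order, the actions that cause a loss. We now show that something remains after infinitely many steps, and that what remains describes all the Blackwell optimal policies. Put $\Gamma_*=\bigcap_n\Gamma_n$.

\begin{theorem}\label{main}
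Let a decision model satisfy Assumption \ref{AK} (for instance (S) or (W)) and Assumptions \ref{AL} and \ref{AP}. Then $\Gamma_*$ has selectors, and each of them is Blackwell optimal. They all have the same cost
\[
F^*_\alpha=\sum_{j\geq0}\alpha^jv_j,\qquad0<\alpha\leq\alpha_0.
\]
More precisely, the following hold for every $y\in S$.
\begin{enumerate}
\item[i)] If $\pi\in\cP_{\Gamma_*}(y)$, then $F_\alpha(\pi)=F^*_\alpha(y)$ for $0<\alpha\leq\alpha_0$.
\item[ii)] If $\pi\in\cP(y)\setminus\cP_{\Gamma_*}(y)$, and $n$ is the largest index with $\pi\in\cP_{\Gamma_n}(y)$, then
\[
\liminf_{\alpha\downarrow0}\alpha^{-n}\bigl(F_\alpha(\pi)-F^*_\alpha(y)\bigr)\geq\EE^\pi\sum_{i\geq0}\psi_n(Y_i,A_i)>0.
\]
\item[iii)] The optimal discounted value satisfies $V^\KK_\alpha(y)=v_0(y)+\alpha v_1(y)+o(\alpha)$.
\end{enumerate}
\end{theorem}
\begin{pf}
The set $\cP_{\Gamma_*}(y)=\bigcap_n\cP_{\Gamma_n}(y)$ is a decreasing intersection of nonempty compact sets. So $\Gamma_*$ is a closed submodel, and it has selectors by Lemma \ref{lemDP}. By $(\mathrm H_n)$ for all $n$, each such selector has Taylor coefficients $v_0,v_1,\dots$. By Assumption \ref{AP}, its cost is $F^*_\alpha$.

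Lemma \ref{lemDP} now gives $V^{\Gamma_*}_\alpha=F^*_\alpha$, so $F_\alpha(\pi)\geq F^*_\alpha(y)$ in case i). Every pair in $\Gamma_*$ lies on the graph of a selector of $\Gamma_*$, obtained by changing a given selector at one point. Therefore $\alpha k_\alpha+P_\alpha F^*_\alpha=F^*_\alpha$ on $\Gamma_*$, and (\ref{super}) gives the opposite inequality. This proves i).

Part ii) follows from Proposition \ref{hier} iii), because $F^*_\alpha=v^{[n]}_\alpha+O(\alpha^{n+1})w$. The expectation is positive because $\pi\notin\cP_{\Gamma_{n+1}}(y)$. Parts i) and ii) give Blackwell optimality.

For iii), observe that $\KK$ and $v_0$ satisfy $(\mathrm H_1)$. Indeed, $\xi^u_0\geq v_0$ for every selector by i) and ii), and $V^\KK_\alpha\leq F^*_\alpha$. By Lemma \ref{lemmono}, $(V^\KK_\alpha-v_0)/\alpha$ has a limit $\widetilde v_1\leq v_1$, and some $\pi\in\cP(y)$ satisfies $F_\beta(\pi)\leq v_0(y)+\beta\widetilde v_1(y)+C\beta^2w(y)$. Since $F^*_\beta(y)\leq F_\beta(\pi)$ for small $\beta$, we get $\widetilde v_1(y)=v_1(y)$.
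\end{pf}

The first application is to the problem of \cite{CD}. The equation of order $j=0$ below is the average cost optimality equation, for which see also \cite{CD13}.

\begin{theorem}\label{thPDMP}
Under Assumptions \ref{Abasic}, \ref{Agrowth} and \ref{Aerg}, the PDMP has a Blackwell optimal ordinary feedback control $U_*$. There are a constant $\rho$ and functions $h_0,h_1,\ldots\in\BB_g$ with the following properties.
\begin{enumerate}
\item[i)] $\cD^\alpha(U_*,x)=\rho/\alpha+\sum_{j\geq0}\alpha^jh_j(x)$ for $0<\alpha\leq\alpha_0$.
\item[ii)] For every $x$ and $U\in\mathcal U$, either $\cD^\alpha(U,x)=\cD^\alpha(U_*,x)$ for all $\alpha>0$, or there is an integer $j\geq0$ with
\[
\liminf_{\alpha\downarrow0}\alpha^{-j}\bigl(\cD^\alpha(U,x)-\cD^\alpha(U_*,x)\bigr)>0.
\]
\item[iii)] $\inf_U\cD^\alpha(U,x)-\rho/\alpha\to h_0(x)$ as $\alpha\downarrow0$, and $\rho=\mathcal A(U_*,x)=\inf_U\mathcal A(U,x)$.
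\item[iv)] Put $h_{-1}=\rho$ and $\UU_0(\cdot)=\UU(\cdot)$. Each $h_j$ extends to $\partial_*E$, is absolutely continuous along the flow up to the boundary with derivative $\cX h_j$, and solves
\begin{align*}
\cX h_j(x)+\min_{a\in\UU_j(x)}\bigl\{I_{\{j=0\}}f(x,a)+\lambda(x,a)[Qh_j(x,a)-h_j(x)]\bigr\}&=h_{j-1}(x),\\
\min_{a\in\UU_j(z)}\bigl\{I_{\{j=0\}}r(z,a)+Qh_j(z,a)\bigr\}&=h_j(z),
\end{align*}
for $x\in E$ and $z\in\partial_*E$, where $\UU_{j+1}(\cdot)$ is the set of minimizers. An ordinary feedback is Blackwell optimal if it takes its values in the nonempty sets $\bigcap_j\UU_j(\cdot)$.
\end{enumerate}
\end{theorem}
\begin{pf}
By Proposition \ref{propver}, Theorem \ref{main} applies, and $v_0$ is a constant $\rho$. Thus $\psi_0=0$ and $\Gamma_1=\KK$. Let $U_*$ be the feedback of a selector of $\Gamma_*$, and put $h_j(x)=v_{j+1}(x')$ and $\UU_j(y)=\Gamma_{j+1}(y)$.

Lemma \ref{lemrepr} and Theorem \ref{main} give i), ii) and the first part of iii). In ii), equality extends from $(0,\alpha_0]$ to all $\alpha>0$, because both sides are finite Laplace transforms. The Abelian inequality gives $\mathcal A(U,x)\geq\limsup_{\alpha\downarrow0}\alpha\cD^\alpha(U,x)\geq\rho$. Karamata's Tauberian theorem \cite[XIII.5]{feller} gives $\mathcal A(U_*,x)=\rho$.

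For iv), let $H_\alpha(x)=F^*_\alpha(x')=R_\alpha F^*_\alpha(x)$ for $x\in E$. On $\KK$ we have
\[
\alpha k+P_\alpha F^*_\alpha-F^*_\alpha=\alpha k+qH_\alpha-F^*_\alpha.
\]
The coefficients of $\alpha^{j+1}$ give $\psi_{j+1}=I_{\{j=0\}}k+qh_j-v_{j+1}$. By Proposition \ref{hier}, its minimum over $\UU_j(y)$ is zero and is attained exactly on $\UU_{j+1}(y)$. On $\partial_*E$ this is the second equation, with $h_j=v_{j+1}$ there. On $E$ it says that the minimum in the first equation equals $\Lambda(v_{j+1}-h_j)$.

Set $H_\alpha=F^*_\alpha$ on $\partial_*E$. The identity $H_\alpha=R_\alpha F^*_\alpha$ implies, for finite $t\leq t_*(x)$,
\[
H_\alpha(\phi(x,t))-H_\alpha(x)=\int_0^t\bigl[(\alpha+\Lambda)H_\alpha-\Lambda F^*_\alpha\bigr](\phi(x,s))\,ds.
\]
We may compare coefficients, by Cauchy's estimates and the integrability of $\Lambda(g+w)$. This gives $\cX h_j=h_{j-1}+\Lambda(h_j-v_{j+1})$, which is the first equation.
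\end{pf}

We next let the control act on the flow as well. Take $E=\RR^d$ and let the state move between jumps according to $\dot x=\zeta(x,a)$. As in \cite{davis93}, after each jump the controller chooses a relaxed control $\theta:\RR_+\to\cP(\UU)$, where $\cP(\UU)$ denotes the probabilities on $\UU$, and applies it until the next jump. The choice may be random and may depend on the whole past. The set $\mathcal V^r$ of relaxed controls is compact and metrizable for the Young topology \cite{warga}. A Borel map from $\RR^d$ to $\mathcal V^r$, applied to the last post-jump location, is called a stationary strategy.

\begin{theorem}\label{thflow}
Suppose that $\zeta$ is bounded, continuous, and Lipschitz in $x$ uniformly in $a$; that $\lambda$ is continuous with $0<\lambda_-\leq\lambda\leq\lambda_+$; that $Q$ is weakly continuous; and that $f\geq0$ is bounded and l.s.c. Suppose that the post-jump chains of the stationary strategies satisfy Assumption \ref{Aerg} with $g=1$. This is the case if $Q(x,a;\cdot)\geq\varepsilon\nu(\cdot)$ for some $\varepsilon>0$ and some probability $\nu$. Then there is a stationary strategy that is Blackwell optimal among all strategies.
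\end{theorem}
\begin{pf}
Take $S=\RR^d$ and the action space $\mathcal V^r$. Let $x_s$ be the trajectory from $x$ under $\theta$, and put $\eta_s=\exp(-\int_0^s\int\lambda(x_t,a)\theta_t(da)dt)$. The control problem is the decision model with
\begin{align*}
p(x,\theta;ds,dy)&=\eta_s\int\lambda(x_s,a)Q(x_s,a;dy)\,\theta_s(da)\,ds,\\
\kappa(x,\theta;ds)&=\eta_s\int f(x_s,a)\,\theta_s(da)\,ds.
\end{align*}
By Gronwall's lemma, $x_s$ and $\eta_s$ depend continuously on $(x,\theta)$, locally uniformly in $s$. Since $\eta_s\leq e^{-\lambda_-s}$, the kernel $p$ is weakly continuous. Approximating $f$ from below by continuous functions shows that $k_\alpha$ is l.s.c. So (W) holds.

With $\gamma=\lambda_-/2$ we have $P_{-\gamma}1\leq2$, $k_{-\gamma}\leq2\sup f/\lambda_-$ and $1-P_11\geq1/(1+\lambda_+)$. Thus (\ref{drift}) holds with $w=1$. Mean holding times are at least $1/\lambda_+$, so Lemma \ref{lempert} gives Assumption \ref{AP}, and Theorem \ref{main} applies. Finally, if $Q\geq\varepsilon\nu$, then $P_0\geq\varepsilon\nu$, and Doeblin's theorem gives Assumption \ref{Aerg} with $\vartheta=1-\varepsilon$.
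\end{pf}

A discrete-time Markov decision process with transition kernel $P$, cost $k$ and discount factor $\beta=e^{-\alpha}$ is the decision model with $p=\delta_1\otimes P$ and $\kappa=k\delta_0$. Write $P_u$ and $k_u$ for the kernel and the cost of a selector. The next theorem extends Blackwell's theorem to Borel spaces. Its hypothesis (\ref{dev}) holds in every model with finitely many states and actions, and under uniform $w$-geometric ergodicity.

\begin{theorem}\label{thMDP}
Let a Markov decision process satisfy (S) or (W), and let $0\leq k\leq Mw$ and $Pw\leq Mw$ for some finite Borel $w\geq1$. Suppose that there are bounded operators $\Pi_u$ on $\BB_w$ such that
\begin{equation}\label{dev}
\sup_u\,\sup_{n\geq1}\Bigl\|\sum_{i<n}(P_u^i-\Pi_u)\Bigr\|_w<\infty,
\end{equation}
where $u$ ranges over the deterministic stationary policies. Then some deterministic stationary policy is Blackwell optimal among all randomized history-dependent policies, and all the conclusions of Theorem \ref{main} hold.
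\end{theorem}
\begin{pf}
We may take $M\geq1$. Let $L\geq1$ bound the supremum. Then $\|\Pi_u\|_w\leq1+L$ and $\|P_u^i\|_w\leq1+3L$. With $\gamma=1$ we have $m\leq eMw$, so Assumption \ref{AL} holds, after enlarging its constant, with $w^u_\alpha=eM\sum_ie^{-\alpha i}P_u^iw$.

The operator $\Pi_u$ is the norm limit of the Ces\`aro averages of $P_u$. It is therefore a projection, with $P_u\Pi_u=\Pi_uP_u=\Pi_u$. Summation by parts gives $\|\sum_i\beta^i(P_u^i-\Pi_u)\|_w\leq L$ for $0<\beta<1$. On $\ker\Pi_u$ this operator is the inverse of $I-\beta P_u$. Expand in a Neumann series about $\beta$, and take $\beta$ close to $1$. It follows that $I-\beta'P_u$ is invertible on $\ker\Pi_u$, with inverse of norm at most $2L$, for all complex $\beta'$ with $|\beta'-1|<1/(2LM)$. The formula
\[
F^u_\alpha=\frac{\alpha}{1-e^{-\alpha}}\,\Pi_uk_u+\alpha(I-e^{-\alpha}P_u)^{-1}(I-\Pi_u)k_u
\]
now gives Assumption \ref{AP}. Theorem \ref{main} applies.
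\end{pf}

On a finite state space each stationary policy has a Laurent expansion, so (\ref{dev}) only asks for uniformity. It is known that optimal policies may fail to exist when the action sets are compact \cite{bather}. Our last result shows that (\ref{dev}) is the exact condition on the transitions.

\begin{theorem}\label{thsharp}
Let $S$ be finite, let the action sets be compact, and let $P$ be continuous in the action. Then a Blackwell optimal policy, stationary or not, exists for every bounded l.s.c.\ cost if and only if (\ref{dev}) holds with $w=1$.
\end{theorem}
\begin{pf}
Adding a constant to the cost changes no comparison, so sufficiency is Theorem \ref{thMDP}. Suppose that (\ref{dev}) fails, and let $\Pi_u$ be the Ces\`aro limit of $P_u$.

\emph{Step 1: a class that leaks slowly.} We have $\sum_{i<n}(P_u^i-\Pi_u)=(I-P_u^n)Z_u$, where $Z_u=(I-P_u+\Pi_u)^{-1}$. So there are selectors $u_j\to u$ with $\|Z_{u_j}\|\to\infty$. Along a subsequence, $\Pi_{u_j}$ converges to a projection $\Pi'$, and the set of positive entries of $P_{u_j}$ does not depend on $j$. This set contains the positive entries of $P_u$.

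We have $\Pi'=\Pi'\Pi_u=\Pi_u\Pi'$. Also $\Pi'\neq\Pi_u$, since otherwise $Z_{u_j}\to Z_u$. So $\Pi'$ has smaller rank than $\Pi_u$. Taking traces, we see that $u_j$ has fewer recurrent classes than $u$. Each recurrent class of $u_j$ contains one of $u$. Hence some recurrent class $B$ of $u$ leads, under $u_j$, to another recurrent class of $u$. Take a shortest such path $y=y_0,y_1,\dots,y_l$, with $y\in B$. Its intermediate states are distinct and transient for $u$.

Let $\overline u$ equal $u_1$ at the intermediate states and $u$ elsewhere. Let $\chi(x)$ be the probability of hitting $B$ from $x$ under $\overline u$. Then $\chi=1$ on $B$, $P_{\overline u}\chi=\chi$, and $\chi(y_1)<1$. With $a_j=u_j(y)$, the numbers $\varepsilon_j=1-P\chi(y,a_j)$ are positive and tend to $0$. We may assume that they decrease strictly.

\emph{Step 2: the cost.} Put $k(x,\overline u(x))=0$ for all $x$, $k(y,a_j)=-(1-1/j)\varepsilon_j$, and $k=2$ at all other pairs. This cost is bounded and l.s.c. The function $\psi=k+\chi-P\chi$ vanishes on the graph of $\overline u$ and is positive elsewhere. For any policy started at $y$,
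\[
\EE\sum_i\beta^ik(Y_i,A_i)=-1+\EE\sum_i\beta^i\psi(Y_i,A_i)+(1-\beta)\,\EE\sum_i\beta^i\chi(Y_{i+1}).
\]
If the policy a.s.\ follows $\overline u$, its cost is $0$. Otherwise $\EE\sum_i\psi(Y_i,A_i)>0$. In both cases the lower limit of its discounted cost as $\beta\uparrow1$ exceeds $-1$.

Now use $a_j$ at $y$ and $\overline u$ elsewhere, and let $N$ be the number of visits to $y$. The mean of $\chi(Y_i)$ drops by $\varepsilon_j$ at each such visit and is otherwise unchanged. Thus $\varepsilon_j\EE N=1-\lim_i\EE\chi(Y_i)$, and $N$ is a.s.\ finite. Every visit to $B$ leads to a visit to $y$, so $B$ is visited finitely often. Since $\EE\chi(Y_i)$ is the probability of a visit to $B$ at or after time $i$, it tends to $0$. Hence $\varepsilon_j\EE N=1$, and the discounted cost tends to $-1+1/j$.

Every policy is therefore strictly worse than one of these, from $y$, for all $\beta$ close to $1$. No policy is Blackwell optimal.
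\end{pf}

\end{document}
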